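\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kT}{k_{\text B}T}
\newcommand{\Lh}{L_{\text h}}
\newcommand{\Dr}{D_{\text r}}
\newcommand{\etam}{\eta_{\text{2D}}}
\newcommand{\etaw}{\eta_{\text{3D}}}
\newcommand{\zH}{z_{\text H}}
\newcommand{\zeff}{z_{\text{eff}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}

\title{Exact bounds on critical slowing down in a lipid membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical fluctuations in a lipid membrane relax with an effective dynamic exponent that has been seen to rise from about 2 to about 3. This crossover has so far been explained by mode-coupling and scaling arguments. Here we bound the full nonlinear dynamics from both sides, using only static 2D Ising correlations as input. On a critical vesicle of radius $R$, the laboratory decay time of each harmonic lies between two multiples of $R^3$, so its finite-size exponent is exactly $z=3$. We find both multiples in closed form. With rigid rotation removed, the decay time lies between that of a solvent-free membrane and $1+5R/4\Lh$ times that value, where $\Lh$ is the hydrodynamic length. The exponent of internal relaxation therefore lies between $3$ and $\zH+1$, where $\zH\approx2$ is the exponent of a purely 2D fluid.
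\end{abstract}

\maketitle

A bilayer made from several kinds of lipid is a two-dimensional (2D) liquid mixture, and it can be tuned to a miscibility critical point. There its composition fluctuates over microns, with the statistics of the 2D Ising model~\cite{Honerkamp08,Veatch08}. Honerkamp-Smith, Machta and Keller filmed these fluctuations in vesicles. They found that the effective exponent governing their lifetime rises from about $2$ to $2.8\pm0.2$ on approach to the critical temperature $T_{\text c}$~\cite{HMK}. They attributed the rise to drag from the surrounding water, in agreement with approximate theories. Here we replace those approximations by inequalities that hold for the full nonlinear dynamics.

The static exponents of the 2D Ising class are known exactly. At $T_{\text c}$, for example, correlations of the order parameter $m$ fall off as $r^{-1/4}$. The dynamic exponent $z$ depends in addition on how $m$ is transported~\cite{HH77}. It relates decay time to correlation length by $\tau\propto\xi^z$, or to sample size by $\tau\propto R^z$ once $\xi$ reaches $R$. Three models are relevant. In Model B, $m$ only diffuses, and $z=15/4$. In Model H, $m$ is also carried by a 2D flow of viscosity $\etam$; we call its exponent $\zH$. In Model HC, that flow drags on a bulk fluid of viscosity $\etaw$, which introduces the length $\Lh=\etam/\etaw$~\cite{Saffman75}.

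The prediction $z=3$ for Model HC is due to Inaura and Fujitani~\cite{Inaura08} and to Haataja~\cite{Haataja09}. Related calculations treat supported and confined membranes~\cite{Seki07,Ramachandran11,Hosaka26} and spherical ones~\cite{Fujitani13}. All the treatments known to us rest on mode coupling~\cite{Kawasaki70} or scaling arguments, mostly with mean-field statics, although Ref.~\cite{HMK} also reports a fit with Ising statics. At the critical point no small parameter controls their error. Work beyond mode coupling has concerned fluids without a solvent. For 2D Model H, simulations give $\zH\simeq2$~\cite{Chattopadhyay24}, and a truncated functional renormalization group gives $\zH\to2$ as the dimension approaches two~\cite{Roth24}.

Here we obtain upper and lower bounds on decay times in Model HC without factorizing any correlation function.

Three simple facts underlie the bounds. First, an overdamped system in equilibrium decorrelates fastest at the start, and its initial rate is a static average. This is familiar from kinetic Ising models~\cite{Kawasaki66,Halperin73} and from the first cumulant of polymer solutions~\cite{Akcasu76}. Second, adding friction can only lengthen a relaxation time. This principle underlies the variational and rigid-body bounds on polymer transport coefficients~\cite{Rotne69,Fixman83}. Third, one of the flows available to a vesicle is a rigid rotation, which the composition cannot resist. Our contribution is to show that for a critical membrane the resulting bounds share the same power of $R$, and to evaluate them.

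The following paragraphs state three results, two for vesicles and one for flat membranes. Proofs are in the Supplementary Information.

Expand the composition of a vesicle of radius $R$ in real spherical harmonics, with coefficients $m_{\ell\mu}$. For $\ell\ge1$ let $S_\ell(t)=\langle m_{\ell\mu}(0)m_{\ell\mu}(t)\rangle$, $S_\ell=S_\ell(0)$, and $\tau_\ell=\int_0^\infty dt\,S_\ell(t)/S_\ell$. Let $\Dr=\kT/(8\pi\etaw R^3)$ be the rotational diffusion constant of a sphere. Criticality enters through two standard static properties, which we take as inputs. Both refer to $R\to\infty$ with $\ell$ and the transport coefficients fixed.

(I) \emph{Ising scaling.} There are positive constants $A$ and $A_\ell$ such that $S_p\le AR^{-1/4}p^{-7/4}$ for all $p\ge1$, and $S_\ell\ge A_\ell R^{-1/4}$.

(II) \emph{Conformal invariance.} The ratios $S_p/S_\ell$ tend to those of the correlation function $|\bm n-\bm n'|^{-1/4}$, where $\bm n$ and $\bm n'$ are unit vectors~\cite{DiFrancesco97}.

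Exponents require only (I). Property (II) fixes amplitudes.

The first result is that at every temperature, radius and time $t\ge0$,
\begin{equation}
e^{-\gamma_\ell t}\le \frac{S_\ell(t)}{S_\ell}\le e^{-\ell(\ell+1)\Dr t},
\label{eq:sandwich}
\end{equation}
where the initial decay rate $\gamma_\ell$ obeys
\begin{equation}
\gamma_\ell\le \ell(\ell+1)\Dr+\frac{G_\ell-\ell(\ell+1)}{1+4\Lh/5R}\,\Dr+\gamma^{\text B}_\ell .
\label{eq:rate}
\end{equation}
Here $\gamma^{\text B}_\ell$ is the contribution of diffusion, and $G_\ell$ is a number set by the static spectrum alone. For example, $G_1=2\sum_{p\ge1}S_p/S_1$. Under (I), $G_\ell$ stays bounded and $\gamma_\ell^{\text B}=O(R^{-15/4})$. Thus $\tau_\ell/R^3$ is bounded above and away from zero, and $z=3$, with no anomalous power and no logarithm. The same holds for the $e^{-1}$ decay time used in Ref.~\cite{HMK}.

Under (I) and (II), both $G_\ell$ and $\gamma_\ell/\Dr$ tend to
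\begin{equation}
g_\ell=\Big(\ell+\frac18\Big)\Big(\ell+\frac78\Big)
\left[\frac{(13/8)_\ell\,(7/8)_\ell}{(3/8)_\ell\,(9/8)_\ell}-1\right],
\label{eq:g}
\end{equation}
where $(a)_\ell=a(a+1)\cdots(a+\ell-1)$. These numbers are rational, beginning with $g_1=5$ and $g_2=943/33$. For the dipole of a large critical vesicle, the bounds become
\begin{equation}
e^{-5\Dr t}\le S_1(t)/S_1\le e^{-2\Dr t},
\label{eq:dipole}
\end{equation}
with no adjustable parameter. Membrane viscosity narrows the window. Take $R=5\,\mu$m, $\etaw=0.8$~mPa\,s, $T=304$~K, and the value $\Lh=6\,\mu$m of Ref.~\cite{HMK}. With $G_1=5$ and diffusion neglected, $\tau_1$ lies between about $170$ and $300$~s.

The second result concerns the crossover. Rigid rotation factors out exactly:
\begin{equation}
S_\ell(t)=e^{-\ell(\ell+1)\Dr t}\,S^{\text{int}}_\ell(t).
\label{eq:factor}
\end{equation}
The function $S_\ell^{\text{int}}$ describes internal rearrangement of the pattern. Let $\tau^{\text{int}}_\ell$ be its decay time. Let $\tau_\ell^{\text H}$ be the same quantity in Model H, that is, with $\etaw=0$ and everything else unchanged. Then at every temperature and radius,
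\begin{gather}
\tau_\ell^{\text H}\le\tau_\ell^{\text{int}}\le\Lambda\,\tau_\ell^{\text H},
\qquad \Lambda=1+\frac{5R}{4\Lh},
\label{eq:compare}\\
\frac1{\tau_\ell^{\text{int}}}\le
\frac{5\kT\,[G_\ell-\ell(\ell+1)]}{32\pi\etam R^2\,\Lambda}+\gamma_\ell^{\text B}.
\label{eq:lower}
\end{gather}
For $R\ll\Lh$, Eq.~(\ref{eq:compare}) says that the membrane follows Model H to relative accuracy $5R/4\Lh$. For $R\gg\Lh$, the factor $\Lambda\propto R$ enters the bounds on both sides. Under (I), the exponent of internal relaxation therefore satisfies
\begin{equation}
\max(3,\zH)\le z_{\text{int}}\le \zH+1 .
\label{eq:window}
\end{equation}
If $\zH=2$, the crossover runs from exactly $2$ to exactly $3$. A small anomaly such as $\zH=2.1$ would leave $3\le z_{\text{int}}\le3.1$. Equation~(\ref{eq:window}) also forces $\zH\ge2$, which excludes the extrapolated value $1.98$ quoted in Ref.~\cite{HMK}.

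The third result applies to a flat membrane at $T_{\text c}$, where rotation plays no part. At wavenumber $k$ we again have $S(k,t)/S(k,0)\ge e^{-\gamma(k)t}$, and
\begin{equation}
\frac1{\gamma(k)}\le\tau(k)\le\Big(1+\frac2{k\Lh}\Big)\tau^{\text H}(k).
\label{eq:flat}
\end{equation}
Flat Model H needs an infrared cutoff, and $\tau^{\text H}(k)$ is defined with flows of wavenumber below $k$ left out. The initial rate $\gamma(k)$ has the form of Kawasaki's mode-coupling integral~\cite{Kawasaki70}, taken with the true static correlations. Apart from a diffusive term of order $k^{15/4}$,
\begin{equation}
\gamma(k)=\frac{\kT k^3}{8\pi\etaw}K(b),\quad
K(b)=\int_0^\infty\frac{w(q)\,dq}{1+bq},
\label{eq:K}
\end{equation}
with $b=k\Lh/2$. The weight is $w(q)={}_2F_1(\frac78,-\frac18;2;q^2)$ for $q\le1$, and $w(q)=q^{-7/4}w(1/q)$ for $q\ge1$. At long wavelengths,
\begin{equation}
K(0)=\frac{\Gamma(\frac18)\Gamma(\frac38)}{5\,\Gamma(\frac58)\Gamma(\frac78)}\approx2.285,
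\label{eq:K0}
\end{equation}
compared with $2$ for mean-field statics. Equation~(\ref{eq:flat}) thus gives $3\le z\le\zH+1$ in the plane as well.

The exponent $\zeff=d\ln\gamma/d\ln k$ of Eq.~(\ref{eq:K}) falls monotonically from $3$ to $2$ as $k\Lh$ grows. It approaches both limits slowly: $3-\zeff\propto(k\Lh)^{3/4}$ at one end and $\zeff-2\simeq1/\ln(k\Lh)$ at the other. For $\Lh=6\,\mu$m and $k\ge1.1\,\mu\text{m}^{-1}$, as in Ref.~\cite{HMK}, $\zeff<2.52$. The reported $2.8\pm0.2$ is somewhat higher. It came from collapsing whole decay curves, so the two numbers need not agree. Initial slopes would test Eq.~(\ref{eq:K}) directly.

These results have both limitations and advantages. The main limitation is that the upper bound in Eq.~(\ref{eq:sandwich}) comes from rotation and says nothing about internal relaxation. For internal relaxation and for flat membranes, we prove $z\ge3$, but we obtain $z=3$ only if $\zH=2$, which we have not proved. A second limitation is that (II) describes an ensemble in which the mean composition fluctuates at the critical chemical potential. For a single vesicle, $G_\ell$ should be computed from that vesicle's own static spectrum. Finally, the model omits inertia, shape fluctuations and slip between leaflets, and we report no new measurements.

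One advantage is that the bounds include the reaction of the composition on the flow to all orders, and hence any critical enhancement of the viscosity. Another is that they survive when $\etam$ depends on local composition, as it does in real bilayers. Equations~(\ref{eq:sandwich}), (\ref{eq:rate}) and (\ref{eq:factor})--(\ref{eq:window}) then hold with the smallest value of $\etam$ in their coefficients.

The method is as follows. Model HC obeys detailed balance, so its dynamics is encoded in one quadratic form, with a positive term for each flow. Evaluating this form on $m_{\ell\mu}$ bounds the decay time from below. Discarding or weakening some of its terms bounds the decay time from above.

\textit{Summary:} Given 2D Ising statics, composition correlations on a critical vesicle decay in a time of order $R^3$, between explicit bounds. Internal relaxation follows the purely 2D fluid for $R\ll\Lh$ and has an exponent between $3$ and $\zH+1$ for $R\gg\Lh$. With $\zH\approx2$, the crossover observed in Ref.~\cite{HMK} therefore follows from Model HC itself, without the mode-coupling approximation.

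\section{Supplementary Information}

\subsection{Introduction}
Four subsections follow. The first defines the model. The second proves the inequalities for vesicles. The third derives Eq.~(\ref{eq:g}). The fourth treats flat membranes.

\subsection{Details of the model}
Gradients and integrals here refer to the unit sphere. The field $m=\sum_{p\le N}\sum_\sigma m_{p\sigma}Y_{p\sigma}$ is cut off at a molecular length, so $N\propto R$ and $S_p=0$ for $p>N$. The free energy $F[m]$ is any smooth, rotation-invariant function whose Boltzmann weight has finite moments, such as the Ginzburg--Landau functional. The conserved amplitude $m_{00}$ may be fixed or drawn from that weight.

Incompressible flows are spanned by the orthonormal fields
\[
\bm u_\alpha=\frac{\bm n\times\nabla Y_{j\nu}}{\sqrt{j(j+1)}},\qquad \alpha=(j,\nu),\quad j\ge1 .
\]
With the same fluid inside and outside, the velocity $R\sum_\alpha a_\alpha\bm u_\alpha$ dissipates power $\sum_\alpha\zeta_ja_\alpha^2$, where~\cite{Henle10}
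\begin{equation}
\zeta_j=\etam R^2(j-1)(j+2)+\etaw R^3(2j+1).
\label{eq:zeta}
\end{equation}
Let $M_\alpha m$ be the projection of $\bm u_\alpha\cdot\nabla m$ onto $p\le N$. The matrix $M_\alpha$ is antisymmetric because $\nabla\cdot\bm u_\alpha=0$, and it vanishes for $j>2N$. Write $\partial_{p\sigma}=\partial/\partial m_{p\sigma}$ and $X_\alpha=\sum_{p\sigma}(M_\alpha m)_{p\sigma}\partial_{p\sigma}$. Model HC is the Stratonovich system
\begin{align*}
\dot m_{p\sigma}&=-\sum_\alpha a_\alpha(M_\alpha m)_{p\sigma}
-\frac{\lambda_p\partial_{p\sigma}F}{\kT}+\sqrt{2\lambda_p}\,\theta_{p\sigma},\\
\zeta_ja_\alpha&=X_\alpha F+\sqrt{2\kT\zeta_j}\,\theta_\alpha .
\end{align*}
The $\theta$ are independent unit white noises, and $\lambda_p=\lambda\kT\,p(p+1)/R^4$, where $\lambda$ is the bare mobility. The second line balances viscous drag against the thermodynamic force and thermal noise.

Put $\kappa_j=\kT/\zeta_j$. Observables evolve under $e^{-t\Lop}$, where
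\begin{align*}
-\Lop={}&\sum_\alpha\kappa_j\Big[X_\alpha-\frac{X_\alpha F}{\kT}\Big]X_\alpha\\
&+\sum_{p\sigma}\lambda_p\Big[\partial_{p\sigma}-\frac{\partial_{p\sigma}F}{\kT}\Big]\partial_{p\sigma}.
\end{align*}
Since $\operatorname{tr}M_\alpha=0$, integration by parts against the Boltzmann weight shows that $\Lop$ is the self-adjoint operator with quadratic form $\langle g\Lop g\rangle=\E(g)$, where
\begin{equation}
\E(g)=\sum_\alpha\kappa_j\langle(X_\alpha g)^2\rangle
+\sum_{p\sigma}\lambda_p\langle(\partial_{p\sigma}g)^2\rangle .
\label{eq:form}
\end{equation}
Omitting the $j=1$ terms defines $\E_{\text{int}}$ and $\Lop_{\text{int}}$. Setting $\etaw=0$ in the remaining terms defines $\kappa_j^{\text H}$, $\E_{\text H}$ and $\Lop_{\text H}$. Throughout, $\zH$ is the exponent of this inertia-free model, in whichever geometry is under discussion. Identifying it with the values in Refs.~\cite{Chattopadhyay24,Roth24} is the usual appeal to universality.

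\subsection{Bounds for vesicles}
\textit{Two general formulas.} By the spectral theorem, any observable $f$ with finite $\E(f)$ has
\[
\frac{\langle f(0)f(t)\rangle}{\langle f^2\rangle}=\int_0^\infty e^{-\omega t}\rho(d\omega),
\]
where $\rho$ is a probability measure with mean $\E(f)/\langle f^2\rangle$. Jensen's inequality gives
\begin{equation}
e^{-t\E(f)/\langle f^2\rangle}\le\frac{\langle f(0)f(t)\rangle}{\langle f^2\rangle}\le1 .
\label{eq:jensen}
\end{equation}
The integrated time is $\tau_f=\int\omega^{-1}\rho(d\omega)$, and completing the square gives
\begin{equation}
\langle f^2\rangle\,\tau_f=\sup_g\,[\,2\langle fg\rangle-\E(g)\,].
\label{eq:var}
\end{equation}
Both formulas apply equally to $\E_{\text{int}}$ and $\E_{\text H}$.

\textit{Rotation factors out.} The three $j=1$ flows are rigid rotations: $X_{1\nu}=\sqrt{3/8\pi}\,J_\nu$, where $J_\nu$ generates rotations about a Cartesian axis. Hence $X_{1\nu}F=0$. Equation~(\ref{eq:zeta}) gives $3\kappa_1/8\pi=\Dr$, so
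\[
\Lop=-\Dr\sum_\nu J_\nu^2+\Lop_{\text{int}} .
\]
Because $\kappa_j$ and $\lambda_p$ do not depend on $\nu$ and $\sigma$, the form $\E_{\text{int}}$ is rotation invariant. Thus $\Lop_{\text{int}}$ commutes with rotations. Since $-\sum_\nu J_\nu^2\,m_{\ell\mu}=\ell(\ell+1)m_{\ell\mu}$, Eq.~(\ref{eq:factor}) follows, with $S_\ell^{\text{int}}(t)=\langle m_{\ell\mu}e^{-t\Lop_{\text{int}}}m_{\ell\mu}\rangle$. Applying Eq.~(\ref{eq:jensen}) to $\Lop_{\text{int}}$ proves Eq.~(\ref{eq:sandwich}), with $\gamma_\ell=\E(m_{\ell\mu})/S_\ell$. It also gives
\begin{equation}
1/\tau_\ell^{\text{int}}\le\gamma_\ell-\ell(\ell+1)\Dr .
\label{eq:intrate}
\end{equation}

\textit{The initial rate needs only two-point statics.} The quantity $X_\alpha m_{\ell\mu}=-\int m\,\bm u_\alpha\cdot\nabla Y_{\ell\mu}$ is linear in $m$. By rotation invariance, different harmonics are uncorrelated and we may average over $\mu$. Therefore
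\begin{gather}
\gamma_\ell=\gamma_\ell^{\text B}+\sum_{j,p\ge1}\kappa_jc_{jp}\frac{S_p}{S_\ell},
\qquad\gamma_\ell^{\text B}=\frac{\lambda_\ell}{S_\ell},
\label{eq:gamma}\\
c_{jp}=\frac1{2\ell+1}\sum_{\mu\nu\sigma}
\Big(\int Y_{p\sigma}\,\bm u_{j\nu}\cdot\nabla Y_{\ell\mu}\Big)^2 .\nonumber
\end{gather}
The coefficient $c_{jp}$ vanishes for $p=0$ by incompressibility, and for $|j-p|>\ell$ by the triangle rule. By isotropy, $\sum_\nu\bm u_{j\nu}\bm u_{j\nu}$ is $(2j+1)/8\pi$ times the unit tensor of the tangent plane. Completeness then gives
\begin{equation}
\sum_pc_{jp}=(2j+1)\,\ell(\ell+1)/8\pi .
\label{eq:sumrule}
\end{equation}
Define
\begin{equation}
G_\ell=8\pi\sum_{j,p\ge1}\frac{c_{jp}}{2j+1}\frac{S_p}{S_\ell}.
\label{eq:G}
\end{equation}
For $j=1$ only $p=\ell$ occurs, and that term equals $\ell(\ell+1)$. For $\ell=1$, the function $\bm u_{j\nu}\cdot\nabla Y_{1\mu}$ is proportional to an infinitesimal rotation of $Y_{j\nu}$. Only $p=j$ then occurs, so $G_1=2\sum_{p\ge1}S_p/S_1$.

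By Eq.~(\ref{eq:sumrule}) and the triangle rule, the total coefficient of each $S_p/S_\ell$ in Eq.~(\ref{eq:G}) is at most $\ell(\ell+1)(2\ell+1)$. Since $\sum p^{-7/4}$ converges, (I) makes $G_\ell$ bounded. It also gives $\gamma_\ell^{\text B}=O(R^{-15/4})$.

\textit{Comparison of frictions.} For $j\ge2$,
\[
5(j-1)(j+2)-4(2j+1)=(5j+7)(j-2)\ge0 .
\]
Using this in Eq.~(\ref{eq:zeta}) in each direction gives, for $j\ge2$,
\begin{gather}
\kappa_j\le\frac{8\pi\Dr}{(2j+1)(1+4\Lh/5R)},\label{eq:k1}\\
\kappa_j^{\text H}/\Lambda\le\kappa_j\le\kappa_j^{\text H}.\label{eq:k2}
\end{gather}
Inserting Eq.~(\ref{eq:k1}) in Eq.~(\ref{eq:gamma}) proves Eq.~(\ref{eq:rate}). Equation~(\ref{eq:lower}) then follows from Eq.~(\ref{eq:intrate}) and the identity
\[
\frac{\Dr}{1+4\Lh/5R}=\frac{5\kT}{32\pi\etam R^2\Lambda}.
\]
Equation~(\ref{eq:k2}) and $\Lambda\ge1$ imply $\E_{\text H}/\Lambda\le\E_{\text{int}}\le\E_{\text H}$. Dividing a form by $\Lambda$ multiplies the supremum in Eq.~(\ref{eq:var}) by $\Lambda$. This proves Eq.~(\ref{eq:compare}), and in fact proves it for every observable, including rotation-invariant ones.

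Under (I), Eq.~(\ref{eq:lower}) gives $\tau_\ell^{\text{int}}\ge\text{const}\times R^3$. Together with Eq.~(\ref{eq:compare}), this proves Eq.~(\ref{eq:window}). Each exponent is the limit of $\ln\tau/\ln R$. Should a limit fail to exist, the statement holds for upper and lower limits separately.

\textit{Composition-dependent viscosity.} The frictions now form a matrix $Z=Z_{\text{3D}}+Z_{\text{2D}}[m]$, and the flow part of $\E$ is $\kT\sum_{\alpha\beta}\langle X_\alpha g\,(Z^{-1})_{\alpha\beta}X_\beta g\rangle$. Rigid rotations produce no strain, so the $j=1$ block decouples and is unchanged. The form is still rotation invariant. Moreover, $Z_{\text{2D}}[m]$ is at least the diagonal matrix built from the smallest viscosity. Inversion reverses the order of positive matrices, so Eqs.~(\ref{eq:k1}) and (\ref{eq:k2}) hold as matrix inequalities. The rest of the argument is the same.

\subsection{Evaluation of the amplitudes}
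Put $\Delta=1/8$, $x=\bm n\cdot\bm n'$, $y=(1-x)/2$ and $C(x)=y^{-\Delta}$. Property (II) states that $S_p/S_\ell\to s_p/s_\ell$, where $s_p=2\pi\int_{-1}^1CP_p\,dx$ and $P_p$ is a Legendre polynomial. Rodrigues' formula gives, for $\beta>0$,
\begin{equation}
\int_0^1y^{\beta-1}P_p(1-2y)\,dy=\frac{(1-\beta)_p}{(\beta)_{p+1}},
\label{eq:moment}
\end{equation}
so $s_p=4\pi(\Delta)_p/(1-\Delta)_{p+1}$. For each $j$, the ratio $(2j+1)\kappa_j/8\pi\Dr$ is at most $1$ and tends to $1$ as $R\to\infty$. By (I) and dominated convergence, $G_\ell$ and $\gamma_\ell/\Dr$ therefore share the limit
\[
g_\ell=\frac{8\pi}{s_\ell}\sum_{j\ge1}\frac1{2j+1}\sum_pc_{jp}s_p .
\]

\textit{The sum over $p$.} By the addition theorem,
\[
\sum_pc_{jp}s_p=\frac{2j+1}{(4\pi)^2j(j+1)}\iint C\,Q ,
\]
where $Q=\epsilon_{ab}\epsilon_{cd}(\nabla_a\nabla'_cP_j)(\nabla_b\nabla'_dP_\ell)$ and the integrals run over $\bm n$ and $\bm n'$. Choose axes along and across the great circle joining the two points. For any function $P(x)$, the matrix $\nabla\nabla'P$ is then diagonal, with entries $xP'-(1-x^2)P''$ and $P'$. It follows that $Q=-[(1-x^2)P_j'P_\ell']'$. Now use $\iint=8\pi^2\int dx$ and integrate by parts. The boundary terms vanish because $(1-x^2)C\to0$, leaving
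\begin{equation}
\sum_pc_{jp}s_p=\frac{2j+1}{2j(j+1)}\int_{-1}^1(1-x^2)\,C'P_j'P_\ell'\,dx .
\label{eq:triple}
\end{equation}

\textit{The sum over $j$.} Legendre's equation gives $(1-x^2)P_j'=j(j+1)\int_x^1P_j$. Insert a factor $r^j$ with $r<1$. The generating function gives
\[
\sum_{j\ge1}r^j\!\int_x^1\!P_j=\int_x^1\big[(1-2rx'+r^2)^{-1/2}-1\big]dx',
\]
which tends to $2(\sqrt y-y)$ as $r\to1$. Since $1-2rx'+r^2\ge2r(1-x')$, its modulus is at most a constant times $\sqrt y$ for $r\ge1/2$. The product $\sqrt y\,C'$ is integrable because $\Delta<1/2$, so the limit passes under the integral. It also passes under the sum, whose terms (\ref{eq:triple}) are nonnegative. Hence
\[
g_\ell s_\ell=8\pi\Delta\int_0^1\big(y^{-1/2-\Delta}-y^{-\Delta}\big)P_\ell'(1-2y)\,dy .
\]
For $\beta>1$, integration by parts and Eq.~(\ref{eq:moment}) give
\[
\int_0^1y^{\beta-1}P_\ell'(1-2y)\,dy
=\frac12\Big[\frac{(2-\beta)_\ell}{(\beta)_\ell}-(-1)^\ell\Big].
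\]
Both sides are rational in $\beta$, so this holds for all $\beta>0$. Therefore
\[
g_\ell=\frac{\Delta\,(1-\Delta)_{\ell+1}}{(\Delta)_\ell}
\left[\frac{(\frac32+\Delta)_\ell}{(\frac12-\Delta)_\ell}
-\frac{(1+\Delta)_\ell}{(1-\Delta)_\ell}\right].
\]
The prefactor times the second ratio equals $(\ell+\Delta)(\ell+1-\Delta)$. Factoring this out gives Eq.~(\ref{eq:g}). As a check, the series $g_1=2\sum_{p\ge1}s_p/s_1$ telescopes to $2(2-\Delta)/(1-2\Delta)=5$.

\subsection{Predictions for flat membranes}
\textit{Bounds.} In a periodic box the flows are transverse plane waves with $q\ne0$, and their friction per unit area is $\etam q^2+2\etaw q$. Equations~(\ref{eq:form})--(\ref{eq:var}) carry over. Dropping the flows with $q<k$ lowers $\E$. For $q\ge k$, the friction is at most $(1+2/k\Lh)\etam q^2$. This proves Eq.~(\ref{eq:flat}) in every box. In the limit of a large box, the flow part of the initial rate is
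\begin{equation}
\gamma(k)=\frac{\kT}{S(k)}\int\!\frac{d^2q}{(2\pi)^2}
\frac{k^2\sin^2\!\vartheta\;S(|\bm k-\bm q|)}{\etam q^2+2\etaw q},
\label{eq:kawasaki}
\end{equation}
where $\vartheta$ is the angle between $\bm k$ and $\bm q$. At $T_{\text c}$, $S(k)\propto k^{-7/4}$, and the integral converges without a molecular cutoff.

\textit{The weight $w$.} Measuring $q$ in units of $k$ gives Eq.~(\ref{eq:K}), with
\[
w(q)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,(1-\cos2\vartheta)\,|1-qe^{i\vartheta}|^{-7/4}.
\]
This expression obeys $w(q)=q^{-7/4}w(1/q)$. For $q<1$, expand $(1-qe^{\pm i\vartheta})^{-7/8}$, whose coefficients are $d_n=(7/8)_n/n!$, and set $d_{-1}=0$. The coefficient of $q^{2n}$ in $w$ is
\[
d_n^2-d_{n-1}d_{n+1}=\frac{(7/8)_n(-1/8)_n}{n!\,(n+1)!}.
\]
This is the hypergeometric series in the main text. Every term after the first is negative. Gauss's sum for ${}_2F_1$ at unit argument gives
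\[
w(1)=\frac{\Gamma(\frac54)}{\Gamma(\frac98)\Gamma(\frac{17}8)}>0.908,
\qquad\frac{w'(1^-)}{w(1)}=-\frac78 .
\]

\textit{The amplitude.} For $\Lh=0$, the mobility in real space is $\hat{\bm r}\hat{\bm r}/(4\pi\etaw r)$, and Eq.~(\ref{eq:kawasaki}) contains the Fourier transform of its product with $r^{-1/4}$. The transform of $r^{-a}$ is
\[
I_a=\pi(k/2)^{a-2}\,\Gamma(1-a/2)/\Gamma(a/2),
\]
and that of $(\hat{\bm k}\cdot\hat{\bm r})^2r^{-a}$ is $(1-1/a)I_a$. Thus $\gamma=\kT k^2I_{5/4}/(20\pi\etaw I_{1/4})$, which is Eq.~(\ref{eq:K0}). The spherical calculation gives an independent check, since Eq.~(\ref{eq:g}) implies $g_\ell/\ell^3\to K(0)$ as $\ell\to\infty$.

\textit{Monotonic crossover.} For $u<0$, the function $w(e^u)$ equals $1$ minus a positive combination of exponentials. It is positive and concave, and hence log-concave. The inversion relation makes it log-concave for $u>0$ too. At $u=0$ the logarithmic slopes on the two sides are $-7/8$ and $-7/4+7/8$, which agree. So $w(e^u)$ is log-concave on the whole line, and the integrand in
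\[
K(e^v)=\int_{-\infty}^{\infty}\frac{e^uw(e^u)}{1+e^{u+v}}\,du
\]
is jointly log-concave in $(u,v)$. Pr\'ekopa's theorem states that integrating a log-concave function over one variable leaves it log-concave in the others~\cite{Prekopa73}. Hence $\zeff=3+d\ln K/d\ln b$ is nonincreasing in $b$.

\textit{Limits and a numerical bound.} Differentiating $K$ gives
\begin{equation}
\zeff=2+\frac1{K(b)}\int_0^\infty\frac{w(q)\,dq}{(1+bq)^2}.
\label{eq:zeff}
\end{equation}
As $b\to\infty$, the integral behaves as $1/b$ and $K$ as $(\ln b)/b$, so $\zeff-2\simeq1/\ln b$. As $b\to0$, the tail $w\simeq q^{-7/4}$ dominates
\[
(3-\zeff)K=\int_0^\infty\frac{bq\,w(q)\,dq}{(1+bq)^2}
\simeq\Gamma(\tfrac14)\Gamma(\tfrac74)\,b^{3/4}.
\]
Finally, $w(q)$ lies between $w(1)$ and $1$ times $\min(1,q^{-7/4})$. For $q\ge1$ we also have $bq\le1+bq\le(1+b)q$. Equation~(\ref{eq:zeff}) then gives
\[
\zeff-2\le\frac{(1+b)^{-1}+\frac4{11}b^{-2}}
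{w(1)\big[b^{-1}\ln(1+b)+\frac47(1+b)^{-1}\big]} .
\]
At $b=3.3$ the right side is below $0.52$. By monotonicity, $\zeff<2.52$ whenever $k\Lh\ge6.6$.

\begin{thebibliography}{99}
\bibitem{Honerkamp08} A.~R. Honerkamp-Smith \emph{et al.}, Biophys. J. \textbf{95}, 236 (2008).
\bibitem{Veatch08} S.~L. Veatch \emph{et al.}, ACS Chem. Biol. \textbf{3}, 287 (2008).
\bibitem{HMK} A.~R. Honerkamp-Smith, B.~B. Machta, and S.~L. Keller, Phys. Rev. Lett. \textbf{108}, 265702 (2012); arXiv:1104.2613.
\bibitem{HH77} P.~C. Hohenberg and B.~I. Halperin, Rev. Mod. Phys. \textbf{49}, 435 (1977).
\bibitem{Saffman75} P.~G. Saffman and M. Delbr\"uck, Proc. Natl. Acad. Sci. USA \textbf{72}, 3111 (1975).
\bibitem{Inaura08} K. Inaura and Y. Fujitani, J. Phys. Soc. Jpn. \textbf{77}, 114603 (2008).
\bibitem{Haataja09} M. Haataja, Phys. Rev. E \textbf{80}, 020902(R) (2009).
\bibitem{Seki07} K. Seki, S. Komura, and M. Imai, J. Phys.: Condens. Matter \textbf{19}, 072101 (2007).
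\bibitem{Ramachandran11} S. Ramachandran, S. Komura, K. Seki, and M. Imai, Soft Matter \textbf{7}, 1524 (2011); arXiv:1011.5725.
\bibitem{Hosaka26} For a review, see Y. Hosaka, D. Andelman, and S. Komura, arXiv:2605.17917.
\bibitem{Fujitani13} Y. Fujitani, J. Phys. Soc. Jpn. \textbf{82}, 014601 (2013).
\bibitem{Kawasaki70} K. Kawasaki, Ann. Phys. (N.Y.) \textbf{61}, 1 (1970).
\bibitem{Chattopadhyay24} C. Chattopadhyay, J. Ott, T. Sch\"afer, and V.~V. Skokov, arXiv:2411.15994.
\bibitem{Roth24} J.~V. Roth, Y. Ye, S. Schlichting, and L. von Smekal, arXiv:2409.14470.
\bibitem{Kawasaki66} K. Kawasaki, Phys. Rev. \textbf{148}, 375 (1966).
\bibitem{Halperin73} B.~I. Halperin, Phys. Rev. B \textbf{8}, 4437 (1973).
\bibitem{Akcasu76} A.~Z. Akcasu and H. Gurol, J. Polym. Sci., Polym. Phys. Ed. \textbf{14}, 1 (1976).
\bibitem{Rotne69} J. Rotne and S. Prager, J. Chem. Phys. \textbf{50}, 4831 (1969).
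\bibitem{Fixman83} M. Fixman, J. Chem. Phys. \textbf{78}, 1588 (1983).
\bibitem{DiFrancesco97} P. Di Francesco, P. Mathieu, and D. S\'en\'echal, \emph{Conformal Field Theory} (Springer, New York, 1997). The form on the sphere follows from $r^{-1/4}$ by stereographic projection.
\bibitem{Henle10} M.~L. Henle and A.~J. Levine, Phys. Rev. E \textbf{81}, 011905 (2010).
\bibitem{Prekopa73} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\end{thebibliography}

\end{document}
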